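\documentclass[floatfix,prb,twocolumn]{revtex4-1}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\ee}{\mathrm{e}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\stat}[1]{\medskip\noindent\textbf{#1}\ }
\newcommand{\prf}[1]{\smallskip\noindent\emph{#1}\ }
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}

\title{Hyperscaling bounds on barriers and relaxation times in the diluted
antiferromagnet in a field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that static scaling limits the critical slowing down of the
three-dimensional diluted antiferromagnet in a field. If the correlation
length and the order parameter obey their usual power laws in a staggered
field, then the barrier of the Helmholtz effective potential and the logarithm
of the relaxation time are at most $L^{\theta+o(1)}$, where $\theta$ is the
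hyperscaling violation exponent. The previous rigorous bound was $O(L^2)$.
The proof rests on an inequality, valid for every sample, between relaxation
time and domain-wall stiffness. Combined with published static data, our
results confine the dynamic barrier exponent to
$1.469(20)\le\psi\le1.487(2)$.
\end{abstract}

\maketitle

Quenched disorder can alter the dynamics of a phase transition even more
drastically than its statics. The standard example is the random field Ising
model (RFIM), together with its laboratory counterpart, the diluted
antiferromagnet in a field (DAFF). Near the critical point these systems relax
by thermal activation, and the relaxation time is believed to grow with the
correlation length as $\log\tau\sim\xi^\psi$.~\cite{villain,fisher}

Their scaling theory contains an exponent $\theta$, defined by
$2-\alpha=\nu(D-\theta)$: the singular free energy of a correlation volume is
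$\xi^\theta$. It is customary to suppose that barriers have this same size, so
that $\psi=\theta$. This is an additional hypothesis. Thermodynamics is
governed by the valleys of the free-energy landscape, and the passes between
them might be much higher. Droplet arguments give only
$\theta\le\psi\le D-1$.~\cite{fisherhuse}

On the numerical side, Fern\'andez, Mart\'{\i}n-Mayor and Yllanes~\cite{fmy}
computed the barrier $\Delta F$ of the sample-averaged Helmholtz potential of
the $D=3$ DAFF. They found that it grows with exponent $1.469(20)$, which they
identified with $\theta$, following Ref.~\onlinecite{vink}. Ground-state
studies of the RFIM give similar exponents for the domain-wall
stiffness~\cite{mf} and for the violation of hyperscaling.~\cite{fmm} None of
these computations limits $\psi$ from above.

On the analytical side, Balog and Tarjus~\cite{bt} obtained $\psi=\theta$
below $D\simeq5.1$ from a truncation of the functional renormalization group.
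Rigorous work has established fast relaxation under exponential decay of
correlations or strong disorder.~\cite{eegp,han} At the critical point, as far
as we know, the best rigorous result is still the general estimate
$\log\tau=O(L^{D-1})$,~\cite{martinelli,bkmp} which is the size of the barrier
at a first-order transition.

In this letter we lower the exponent $D-1=2$ to $\theta\approx1.49$. We first
bound the relaxation time of an arbitrary sample by its equilibrium
stiffnesses, and then bound the stiffness by the singular free energy. The only
input is a pair of static power laws. It follows that the barrier exponent
studied in Ref.~\onlinecite{fmy} is a lower bound for $\psi$, that $\theta$ is
an upper bound, and that $\psi=\theta$ whenever the static barrier has the
exponent assumed there. We do not prove this last property, nor the power laws
themselves.

We work on a periodic cubic lattice of $N=L^3$ sites, with $L$ even, and
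\begin{equation}
H=\sum_{\langle x,y\rangle}\epsilon_xs_x\epsilon_ys_y
-\sum_x\epsilon_xs_x\bigl[h+(-1)^{|x|}h_\text{s}\bigr].
\end{equation}
The $\epsilon_x$ are independent, equal to $1$ with probability $p\in(0,1)$
and to $0$ otherwise. In terms of $\sigma_x=(-1)^{|x|}s_x$ and
$u=h_\text{s}/T$, the Boltzmann weight is that of a ferromagnet,
\begin{equation}\label{eq:w}
w_u(\sigma)=\exp\Bigl[\sum_{\langle x,y\rangle}K_{xy}\sigma_x\sigma_y
+\sum_x(g_x+u)\sigma_x\Bigr],
\end{equation}
with $K_{xy}=\epsilon_x\epsilon_y/T$ and $g_x=(-1)^{|x|}\epsilon_xh/T$. In
\eqref{eq:w} we have placed on each vacancy a free spin that feels only $u$.
These spins do not interact with the magnet. They give all samples the same
configuration space, and they smooth the order parameter $M=\sum_x\sigma_x$,
much as the Gaussian bath does in Ref.~\onlinecite{fmy}.

Brackets denote thermal averages, an overline denotes the sample average, and
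$\|X\|_q=(\overline{|X|^q})^{1/q}$. Distances are in the maximum norm. We fix
$T>0$, $h$, $p$ and an arbitrarily small $u_0\in(0,1]$. Constants $C,c>0$ may
depend on these and on the exponents and constants in our hypotheses, but never
on the size or the sample.

Three properties of \eqref{eq:w} will be used. First, the FKG
inequality~\cite{fkg} holds: increasing functions are positively correlated,
and their averages increase with the fields and with any frozen spins. Second,
a unit translation combined with $\sigma\to-\sigma$ preserves the disorder
distribution and reverses $u$ and $M$. Third, changing one $\epsilon_x$ changes
$\log w_u$ by at most $c_0=(6+|h|)/T$.

We also need three standard inequalities for independent
variables.~\cite{blm} The Efron--Stein inequality bounds the variance of $f$ by
$\frac12\sum_i\overline{(f-f^{(i)})^2}$, where $f^{(i)}$ has the $i$th variable
resampled. If each of $n$ variables affects $f$ by at most $a$, McDiarmid's
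inequality gives $\Prob[\pm(f-\overline f)\ge s]\le\ee^{-2s^2/(na^2)}$.
Finally, for $X_i\ge0$ and $q\ge1$, Rosenthal's inequality reads
\begin{equation}\label{eq:ros}
\Bigl\|\sum_iX_i\Bigr\|_q\le C_q\Bigl[\sum_i\overline{X_i}
+\Bigl(\sum_i\overline{X_i^q}\Bigr)^{1/q}\Bigr].
\end{equation}

Let us now define the quantities to be compared. The Helmholtz potential of a
sample and the barrier of its average are
\begin{equation}
\begin{split}
W(M)&=-\log\sum_{\sigma:\,\sum_x\sigma_x=M}w_0(\sigma),\\
\Delta F&=\overline{W(0)}-\min_M\overline{W(M)}.
\end{split}
\end{equation}
Reference~\onlinecite{fmy} also constrains the uniform magnetization
$M'=\sum_xs_x$. If $W_2(M,M')$ is the corresponding potential, the barrier
becomes
\begin{equation}
\Delta F_2=\min_{M'}\overline{W_2(0,M')}-\min_{M,M'}\overline{W_2(M,M')}.
\end{equation}

In the heat-bath dynamics each spin is resampled at rate one. The relaxation
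time $\tau(u)$, which is the inverse spectral gap, is the smallest constant
such that
\begin{equation}\label{eq:gap}
\Var f\le\tau\sum_x\langle\Var_xf\rangle
\end{equation}
for all $f$. Here $\Var$ is the thermal variance and $\Var_x$ is the variance
given all spins but $\sigma_x$. Taking $f=M$ and using FKG shows that
$\tau\ge1$. Every term in \eqref{eq:gap} is a minimum of a mean square.
Therefore, multiplying the weight by a factor whose logarithm varies by at most
$s$ changes the best constant by a factor at most $\ee^s$, and the same holds
for variances conditioned on blocks of spins.~\cite{hs} We call this the
comparison principle. We write
$\tau_{\max}=\max_{|u|\le u_0}\tau(u)$ and
\begin{equation}
\begin{split}
\psi&=\limsup_{L\to\infty}\frac{\log\overline{\log\tau_{\max}}}{\log L},\\
\theta_F&=\limsup_{L\to\infty}\frac{\log(1+\Delta F)}{\log L}.
\end{split}
\end{equation}

The link between the two will be the stiffness. Freeze the spins outside a
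finite set $\Lambda$, and let $A,B\subset\Lambda$ be disjoint. Let $Z^{ab}$ be
the partition function with the spins of $A$ fixed to $a$ and those of $B$
fixed to $b$, and put
\begin{equation}
\Sigma(A,B)=\log\frac{Z^{++}Z^{--}}{Z^{+-}Z^{-+}}.
\end{equation}
For a cube $Q$ of side $r$, let $3Q$ be the concentric cube of side $3r$. We
write $\Sigma_Q$ for the case where $A=Q$ and $B$ is the layer surrounding
$3Q$. This is the stiffness of Middleton and Fisher,~\cite{mf} in the shell
geometry of Aizenman and Peled.~\cite{ap} It depends only on the disorder
within distance one of the shell $3Q\setminus Q$.

It remains to state the scaling hypothesis. Let
$\langle\sigma_x\rangle^\pm_{\ell,u}$ be the magnetization at the center of a
cube of radius $\ell$ with all outer spins equal to $\pm1$, and set
\begin{equation}
I_\ell(u)=\max_x\,\overline{\langle\sigma_x\rangle^+_{\ell,u}
-\langle\sigma_x\rangle^-_{\ell,u}}.
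\end{equation}
Let $m(u)$ be the infinite-volume value of $\overline{\langle M\rangle}/N$, to
which the vacancies contribute only $O(u)$. The hypothesis is that, for some
$y,\delta>0$, all $\ell$ and $0<u\le u_0$,
\begin{equation}\tag{H}
I_\ell(u)\le C\ee^{-c\ell u^{1/y}},\qquad m(u)\le Cu^{1/\delta}.
\end{equation}
These are the upper halves of the critical laws $\xi\sim u^{-1/y}$ and
$m\sim u^{1/\delta}$. The first one makes the Gibbs state unique for
$0<|u|\le u_0$. The singular free-energy density is
$u^{1+1/\delta}\sim\xi^{-(3-\theta)}$, with
\begin{equation}
\theta=3-y\,(1+1/\delta).
\end{equation}
Since $y=\beta\delta/\nu$ and $\beta(1+\delta)=2-\alpha$ in the usual notation,
this is the hyperscaling violation exponent. Our main result follows.

\stat{Theorem 1.} \emph{(a) With no hypothesis,}
\begin{equation}
\Delta F\le\overline{\log\tau_{\max}}+C\log L .
\end{equation}
\emph{(b) If \textup{(H)} holds with $\theta>1$, then
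$\overline{\log\tau_{\max}}\le L^{\theta+o(1)}$. Hence}
\begin{equation}\label{eq:chain}
\theta_F\le\psi\le\theta .
\end{equation}
\emph{(c) Suppose, instead of \textup{(H)}, that at $u=0$ every cube of side
$r$ satisfies $\Prob[\Sigma_Q\le r^{3/2}]\ge c$. Then
$\overline{\log\tau(0)}\le CL^{3/2}$, and both $\Delta F$ and $\Delta F_2$ are
at most $L^{3/2+o(1)}$.}

\medskip
The hypothesis of (c) involves no unknown exponent. It is motivated by
Ref.~\onlinecite{mf}, where the stiffness between opposite faces of a critical
RFIM sample is found to vanish with a probability that stays positive as
$L\to\infty$.

We begin the proof with a rule for combining stiffnesses. It uses the
two-replica representation of Chayes, Machta and Redner.~\cite{cmr}
Identity~\eqref{eq:ahp} below is a version of one due to Aizenman, Harel and
Peled.~\cite{ahp}

\stat{Lemma 1.} \emph{Let the fields be arbitrary. (i) Suppose that every path
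in $\Lambda$ from $A$ to $B$ meets a set of sites $X$ or one of the cubes
$Q_1,\dots,Q_n$, where $3Q_i\subset\Lambda\setminus(A\cup B)$. Then}
\begin{equation}\label{eq:glue}
0\le\Sigma(A,B)\le24|X|/T+\sum_i\Sigma_{Q_i}.
\end{equation}
\emph{(ii) If every such path meets
$\Gamma\subset\Lambda\setminus(A\cup B)$, then}
\begin{equation}\label{eq:infl}
1-\ee^{-\Sigma(A,B)}\le\frac12\sum_{x\in\Gamma}
\bigl(\langle\sigma_x\rangle^{++}-\langle\sigma_x\rangle^{--}\bigr).
\end{equation}

\prf{Proof.} Take independent replicas $\sigma$ and $\sigma'$ with the same
frozen exterior, the first equal to $+1$ on $A\cup B$ and the second to $-1$.
Put $d=(\sigma-\sigma')/2$ and $\rho=(\sigma+\sigma')/2$. The fields couple
only to $\rho$, and
$\sigma_x\sigma_y+\sigma'_x\sigma'_y=2d_xd_y+2\rho_x\rho_y$. Given $\rho$,
therefore, $d$ is a zero-field Ising model with couplings $2K_{xy}$ on the
sites where $\rho=0$.

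Draw independent $U_{xy}\in\{0,1\}$, equal to $1$ with probability
$1-\ee^{-4K_{xy}}$. Call a bond active if $U_{xy}=1$ and $d_x=d_y\ne0$. These
are the Fortuin--Kasteleyn bonds of $d$. Thus exchanging the two replicas on a
cluster of active bonds preserves the joint weight of spins and active bonds.

Perform the exchange on all clusters that meet $B$. This maps the
configurations with no active path from $A$ to $B$ one-to-one onto all
configurations with boundary conditions $(+-)$ and $(-+)$. Indeed, in the
latter $d$ has opposite signs on $A$ and $B$, so no such path can exist. Hence
\begin{equation}\label{eq:ahp}
P(A\not\leftrightarrow B)=\ee^{-\Sigma(A,B)}.
\end{equation}
Clusters that avoid $A\cup B$ have symmetric signs, so
$\langle d_x\rangle=P(x\leftrightarrow A\cup B)$. A union bound over $\Gamma$
gives (ii).

For (i), call an active bond positive if $d=+1$ at its ends. Every active path
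from $A$ is positive. Positivity is increasing in $(\sigma,-\sigma',U)$, and
the law of these variables is a product of FKG measures. Let $E_i$ be the event
that no positive path joins $Q_i$ to the outside of $3Q_i$. For $x\in X$, let
$E_x$ be the event that $U=0$ on the six bonds at $x$. These events are
decreasing, and together they imply $A\not\leftrightarrow B$.

Clearly $P(E_x)\ge\ee^{-24/T}$. Conditioned on both replicas outside the shell
$3Q_i\setminus Q_i$, the event $E_i$ is least likely when $\sigma=+1$ and
$\sigma'=-1$ there. By \eqref{eq:ahp}, its probability is then
$\ee^{-\Sigma_{Q_i}}$. The FKG inequality bounds
$P(A\not\leftrightarrow B)$ from below by the product of these probabilities,
which is \eqref{eq:glue}.\eop

Taking for $X$ the neighbors of $Q$ gives the crude bound
\begin{equation}\label{eq:crude}
0\le\Sigma_Q\le144\,r^2/T .
\end{equation}

We can now bound the relaxation time of a single sample. For
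$1\le2^k\le L/20$, consider the cubes of side $2^k$ with lowest corner in
$2^k\mathbb Z^3\cap[0,L)^3$, wrapped around if the lattice is periodic. They
cover the system, and there are at most $(2L/2^k)^3$ of them. Let $R_k$ be the
largest $\Sigma_Q$ among them.

\stat{Theorem 2.} \emph{For every sample and arbitrary fields, on the periodic
lattice or on a cube of side $L$ with any frozen exterior,}
\begin{equation}\label{eq:main}
\log\tau\le CL\Bigl[1+\frac1T+\sum_k2^{-k}R_k\Bigr],
\end{equation}
\emph{where $C$ is an absolute constant.}

\medskip
Inserting \eqref{eq:crude} recovers the known $O(L^2)$. The proof divides the
system recursively into overlapping blocks, a standard
method~\cite{martinelli} that Lubetzky and Sly~\cite{ls} combined with crossing
probabilities for the pure planar model. A related bisection bounds the
barriers of directed lines.~\cite{dk} The difficulty here is that the recursion
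generates arbitrary boundary conditions, whose effect can exceed $L^\theta$ by
far. We avoid it by using shells that shrink as they approach the boundary.

\prf{Proof.} A box is a product of three intervals or, on the periodic lattice,
of intervals and full circles. Let $\tau^*_\Lambda$ be the largest relaxation
time of a box $\Lambda$ over all frozen exteriors.

Fix an exterior and disjoint $A,B\subset\Lambda$. For arbitrary configurations
$a$ on $A$ and $b$ on $B$, let
\begin{equation}
\Phi(a,b)=\log\frac{Z^{ab}Z^{--}}{Z^{a-}Z^{-b}}.
\end{equation}
By FKG, a spin of $A$ and a spin of $B$ are positively correlated given the
other spins of $A\cup B$. So all mixed differences of $\log Z^{ab}$ are
nonnegative, $\Phi$ increases in both arguments, and
$0\le\Phi\le\Sigma(A,B)$. The law of $(\sigma_A,\sigma_B)$ is a product measure
multiplied by $\ee^\Phi$. The Efron--Stein inequality for two variables and the
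comparison principle give
\begin{equation}\label{eq:two}
\Var f\le\ee^{\Sigma(A,B)}
\bigl\langle\Var(f|\sigma_A)+\Var(f|\sigma_B)\bigr\rangle
\end{equation}
for functions of $(\sigma_A,\sigma_B)$. For a general $f$, apply this to its
conditional mean given $(\sigma_A,\sigma_B)$ and add
$\langle\Var(f|\sigma_A,\sigma_B)\rangle$. This shows that \eqref{eq:two} holds
for all $f$. Bounding the two conditional variances by \eqref{eq:gap}, we find
\begin{equation}\label{eq:rec}
\tau^*_\Lambda\le2\,\ee^{\max\Sigma(A,B)}
\max\bigl(\tau^*_{\Lambda\setminus A},\tau^*_{\Lambda\setminus B}\bigr),
\end{equation}
where the maximum in the exponent is over exteriors.

Let $\ell$ be the longest side of $\Lambda$. If $\ell<64$, comparison with
independent spins gives $\log\tau^*_\Lambda\le C/T$. Otherwise let $A$ and $B$
be slabs of $\lfloor\ell/4\rfloor$ layers perpendicular to that side. We place
them at the two ends of an interval, or opposite each other on a circle. Then
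$\Lambda\setminus A$ and $\Lambda\setminus B$ are boxes in which that side is
at most $4\ell/5$. The slabs are separated by a set $\Pi$ of one or two layers,
at distance at least $\ell/10$ from both.

For $x\in\Pi$, let $\lambda(x)$ be the smaller of $\ell/10$ and the distance
from $x$ to the exterior of $\Lambda$. Put $x$ in $X$ if $\lambda(x)<2$, so
that $|X|\le8\ell$. For any other $x$, choose $k$ with
$2^{k+1}\le\lambda(x)<2^{k+2}$, and take a cube $Q\ni x$ from the $k$th family.
All of $3Q$ lies within distance $2^{k+1}-1$ of $x$, hence in
$\Lambda\setminus(A\cup B)$.

At most $C\ell/2^k$ cubes of side $2^k$ are used. Indeed, if
$2^{k+2}>\ell/10$, only $O(1)$ of them meet $\Pi$. If not, the points $x$
concerned lie in a strip of width $2^{k+2}$ along the rim of $\Pi$.
Lemma~1(i) now gives, for every exterior,
\begin{equation}
\Sigma(A,B)\le C\ell\Bigl[\frac1T+\sum_k2^{-k}R_k\Bigr].
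\end{equation}
Finally we iterate \eqref{eq:rec}. The longest side shrinks by a factor $4/5$
at least once in every three steps. Along any branch there are thus
$O(\log L)$ steps, and the values of $\ell$ add up to at most $15L$.\eop

Equation~\eqref{eq:main} involves the stiffest cube at each scale, so rare
regions could in principle dominate it. The next lemma shows that they do not:
a bound on the mean stiffness is enough.

\stat{Lemma 2.} \emph{Suppose that $\overline{\Sigma_Q}\le C_0r^\kappa$ for all
cubes of side $r\ge1$, with $\kappa>1$. Then, for every $q\ge1$ and in both
geometries of Theorem~2,}
\begin{equation}\label{eq:mom}
\|\log\tau\|_q\le C_qL^\kappa ,
\end{equation}
\emph{where $C_q$ depends only on $q$, $\kappa$, $C_0$ and $T$.}

\prf{Proof.} It suffices to treat large $q$, so we assume $q\ge2$ and
$3/q<\kappa-1$. Let $Q$ have side $r=2^k$, and let $n=2^j$ with $4\le n\le r$.
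Tile the shell of $Q$ with cubes of side $r/n$. The $(n/2)$th layer of this
tiling separates $Q$ from the outside of $3Q$. It consists of at most $24n^2$
cubes $Q'$, each with $3Q'$ inside the shell. By Lemma~1(i),
$\Sigma_Q\le\sum_{Q'}\Sigma_{Q'}$.

Sorting the $Q'$ by their position modulo $5$ in the tiling splits this sum
into $125$ sums of independent variables. Let $a_k$ be the maximum of
$2^{-k\kappa}\|\Sigma_Q\|_q$ over cubes of side $2^k$. Then \eqref{eq:ros}
gives
\begin{equation}
a_k\le C_qC_0\,n^{2-\kappa}+C_q\,n^{2/q-\kappa}\,a_{k-j}.
\end{equation}
Since $2/q<\kappa$, we can fix $n$ so that the last coefficient is at most
$1/2$. The first $j$ values of $a_k$ are bounded by \eqref{eq:crude}, so the
whole sequence is bounded.

Bounding a maximum of $q$th powers by their sum, we obtain
$\|R_k\|_q\le C_q(L/2^k)^{3/q}\,2^{k\kappa}$. Theorem~2 then yields
\begin{equation}
\|\log\tau\|_q\le CL+C_qL^\kappa\sum_k(2^k/L)^{\kappa-1-3/q},
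\end{equation}
and the geometric sum is bounded.\eop

Next we relate the stiffness to thermodynamics. A field strong enough to make
$\xi$ smaller than $r$ decouples the two sides of the shell, and switching it
on costs only the singular free energy. Reference~\onlinecite{ap} uses a shift
of the field to bound the stiffness in the opposite direction.

\stat{Lemma 3.} \emph{If \textup{(H)} holds with $\theta>1$, then for all
$|u|\le u_0$ and all cubes of side $r\ge2$,}
\begin{equation}
\overline{\Sigma_Q}\le Cr^\theta(\log r)^{3-\theta}.
\end{equation}

\prf{Proof.} By \eqref{eq:crude} we may take $r$ large. Let
$\ell=\lfloor r/8\rfloor$ and $v=(C_1\log r/r)^y$. By (H) and the symmetry
$u\to-u$, we can choose $C_1$ so that $I_\ell(u')\le r^{-4}$ whenever
$v\le|u'|\le u_0$. Let $S$ be the set of sites of the shell at distance greater
than $\ell$ from its complement. Let $\Gamma$ be the closed surface halfway
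across the shell. It has $O(r^2)$ sites, and the cubes of radius $\ell$ around
them lie in $S$.

Suppose first that the staggered field on $S$ equals some $u'$ with
$v\le|u'|\le u_0$, whatever its value elsewhere. By \eqref{eq:infl} and
monotonicity in the boundary condition,
$\overline{1-\ee^{-\Sigma_Q}}\le Cr^2I_\ell(u')\le Cr^{-2}$. Using
$\Sigma\le(1+\Sigma)(1-\ee^{-\Sigma})$ and \eqref{eq:crude}, we get
$\overline{\Sigma_Q}\le C$. This settles the case $|u|\ge v$.

If $|u|<v$, we raise the field on $S$ alone from $u$ to $v$. The derivative of
$\Sigma_Q$ along the way is
\begin{equation}
\sum_{x\in S}\bigl(\langle\sigma_x\rangle^{++}+\langle\sigma_x\rangle^{--}
-\langle\sigma_x\rangle^{+-}-\langle\sigma_x\rangle^{-+}\bigr).
\end{equation}
The staggered field stays in $[-v,v]$ throughout the shell. Hence each of the
four magnetizations lies between $\langle\sigma_x\rangle^-_{\ell,-v}$ and
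$\langle\sigma_x\rangle^+_{\ell,v}$. On average, these two differ from their
infinite-volume values by at most $r^{-4}$. Moreover, the infinite-volume mean
of $\sigma_x$ at field $-v$ is minus that of a neighboring spin at field $v$.
Therefore
\begin{equation}\label{eq:sand}
\overline{\langle\sigma_x\rangle^+_{\ell,v}
-\langle\sigma_x\rangle^-_{\ell,-v}}\le2m(v)+2r^{-4}.
\end{equation}
Integrating over a field interval of length at most $2v$, and using the first
case at its end point, we find
$\overline{\Sigma_Q}\le C+Cr^3v\,[m(v)+r^{-4}]$. The claim follows from
$v\,m(v)\le C(\log r/r)^{3-\theta}$.\eop

\prf{Proof of Theorem 1(b).} By Lemmas~2 and~3,
$\|\log\tau(u)\|_q\le C_qL^\kappa$ for every $\kappa>\theta$, uniformly in
$|u|\le u_0$. By the comparison principle, $\log\tau(u)$ changes by at most $2$
when $u$ changes by $1/N$. The maximum over $u$ can thus be replaced by a
maximum over $O(N)$ values, so
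$\overline{\log\tau_{\max}}\le C_qN^{1/q}L^\kappa$. Since $q$ is arbitrary and
$\kappa$ is as close to $\theta$ as we like, the bound follows. Together with
(a), it gives \eqref{eq:chain}.\eop

\prf{Proof of Theorem 1(a).} Let $\pi$ be the distribution of $M$ at field $u$.
Insert the indicator of $M>0$ in \eqref{eq:gap}. A flip that changes it starts
or ends at $M=0$, so
\begin{equation}\label{eq:neck}
\pi(M<0)\,\pi(M>0)\le N\tau(u)\,\pi(0).
\end{equation}
Let $u^*$ minimize the convex function $\varphi(u)=\max_M[uM-W(M)]$, and put
$\mathcal B=W(0)+\varphi(u^*)\ge0$. Evaluating the maximum at $M$ and at $-M$
shows that $\mathcal B\ge W(0)-[W(M)+W(-M)]/2$ for all $M$. As $\overline W$ is
even, $\Delta F\le\overline{\mathcal B}$.

If $\mathcal B>0$, the maximum defining $\varphi(u^*)$ is attained at some
$M_-<0$ and at some $M_+>0$. At field $u^*$ we then have
$\pi(M_\pm)\ge1/(N+1)$ and $\pi(0)=\ee^{-\mathcal B}\pi(M_+)$. Thus
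\eqref{eq:neck} gives
\begin{equation}
\mathcal B\le\log\tau(u^*)+\log[N(N+1)],
\end{equation}
which also holds if $\mathcal B=0$.

It remains to discard the samples with $|u^*|>u_0$. If $u^*>u_0$, convexity
gives $\varphi(u_0)\le\varphi(0)$. Let $Z(u)$ be the partition function. Since
$0\le\log Z(u)-\varphi(u)\le\log(N+1)$, this forces
$Y=\log[Z(u_0)/Z(0)]\le\log(N+1)$. On the other hand,
$\overline Y\ge(1-p)N\log\cosh u_0$. Indeed, the vacancies contribute this
amount, and the mean logarithm of the partition function of the occupied sites
is even and convex in $u$. By McDiarmid's inequality such samples have
probability at most $C\ee^{-cN}$, and the same holds for $u^*<-u_0$. Their
contribution to $\overline{\mathcal B}$ is bounded, because
$\mathcal B\le W(0)-\min W\le CN$.\eop

\prf{Proof of Theorem 1(c).} Here $u=0$. One occupation variable changes
$\Sigma_Q$ by at most $4c_0$, so the Efron--Stein inequality bounds its sample
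variance by $Cr^3$. The hypothesis and Chebyshev's inequality then give
$\overline{\Sigma_Q}\le Cr^{3/2}$. Lemma~2 applies with $\kappa=3/2$, which
proves the bound on $\tau(0)$.

Now let $G=-\log\pi(0)=W(0)+\log Z(0)$. Since $W(M)\ge-\log Z(0)$ for all $M$,
we have $\Delta F\le\overline G$. The variable
$V=\log[\pi(M>0)/\pi(M<0)]$ is symmetrically distributed, and one $\epsilon_x$
changes it by at most $2c_0$. Call a sample balanced if $|V|\le2c_0$, and let
$P_\text{b}$ be the probability of this event.

We claim that $P_\text{b}\ge3/(16N)$. We may assume $P_\text{b}\le1/2$, in
which case the indicator of $V>2c_0$ has variance at least $3/16$. If
resampling one $\epsilon_x$ changes this indicator, then one of the two samples
is balanced. The Efron--Stein inequality therefore gives
$3/16\le NP_\text{b}$.

In a balanced sample, either $\pi(0)\ge1/2$ or the left side of
\eqref{eq:neck} is at least $c$. In both cases $G\le\log\tau+C\log L$. Fix
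$\varepsilon>0$. By \eqref{eq:mom} with large $q$, the probability that
$\log\tau>L^{3/2+\varepsilon}$ is below $1/(16N)$ for large $L$. So
$G\le2L^{3/2+\varepsilon}$ with probability at least $1/(8N)$, and McDiarmid's
inequality yields
\begin{equation}
\overline G\le2L^{3/2+\varepsilon}+C\sqrt{N\log N}.
\end{equation}

For the second barrier, note that $W_2\ge-\log Z(0)$ and
$\min_{M'}W_2(0,M')\le W(0)+\log(N+1)$. By McDiarmid's inequality and a union
bound over the at most $N+1$ values of $M'$, exchanging this minimum with the
sample average costs at most $C\sqrt{N\log N}$. Hence
$\Delta F_2\le\overline G+C\sqrt{N\log N}$.\eop

\begin{table}
\begin{ruledtabular}
\begin{tabular}{llll}
Exponent of & Model & Value & Bound on $\psi$\\
\hline
barrier, $\theta_F$~\cite{fmy} & DAFF & $1.469(20)$ & lower, Thm.~1(a)\\
stiffness~\cite{mf} & RFIM & $1.49(3)$ & upper, Lemma~2\\
hyperscaling, $\theta$~\cite{fmm} & RFIM & $1.487(2)$ & upper, Thm.~1(b)\\
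\end{tabular}
\end{ruledtabular}
\caption{Published static exponents and their role in our bounds. The second
row applies if shells scale like the samples of Ref.~\onlinecite{mf}, and then
bounds the relaxation time at $h_\text{s}=0$. The third is
$\theta=2-\eta+(2\eta-\bar\eta)$, evaluated with $\eta=0.5153(9)$ and
$2\eta-\bar\eta=0.0026(9)$.}
\label{tab:exp}
\end{table}

We can now return to the numerical results, collected in Table~\ref{tab:exp}.
Inserted in \eqref{eq:chain}, they give
\begin{equation}\label{eq:num}
1.469(20)\le\psi\le1.487(2).
\end{equation}
The droplet bounds left an interval of width about $0.5$. The central values in
\eqref{eq:num} are $0.02$ apart and agree within errors. If the static barrier
does satisfy $\Delta F\ge L^{\theta-o(1)}$, as assumed in
Refs.~\onlinecite{fmy} and~\onlinecite{vink}, then Theorem~1 gives the full
activated law $\overline{\log\tau_{\max}}=L^{\theta+o(1)}$, with no assumption
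about the dynamics.

Unlike the theorems, \eqref{eq:num} inherits the limitations of the data. Its
lower end comes from sizes $L\le32$ and from the potential with two
constraints, which we take to have the same exponent as $\Delta F$. Its upper
end assumes that the DAFF and the RFIM share a universality class, which is
supported by Ref.~\onlinecite{ps} and was questioned in
Ref.~\onlinecite{ahrens}. Note also that the lower bound concerns the slowest
staggered field for each sample. At $h_\text{s}=0$, \eqref{eq:neck} gives
$\tau\ge\ee^b/(3N)$ for samples whose potential falls by $b\ge0$ below $W(0)$
on both sides of $M=0$.

The upper bound also bears on the metastability that has been read as evidence
of a first-order transition.~\cite{maiorano} An effective potential shows only
the barriers along the chosen order parameters, and larger ones might be hidden
elsewhere. But \eqref{eq:gap} holds for every function of the spins, so our
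bound on $\tau$ limits all bottlenecks at once. Under (H) with $1<\theta<2$,
none of them grows like $L^2$.

Experiments, finally, probe local relaxation in an effectively infinite sample.
Let $\mu(t)$ be the sample average of the largest difference in the expectation
of $\sigma_x(t)$ between two initial configurations.

\stat{Corollary.} \emph{Assume \textup{(H)} with $\theta>1$. For all
$\varepsilon,q>0$ and $|u|\le u_0$, on the infinite lattice,}
\begin{equation}
\mu(t)\le I_\ell(u)+C_{\varepsilon,q}\,\ell^{-q}
\quad\text{if }\log t\ge\ell^{\theta+\varepsilon}.
\end{equation}

\prf{Proof.} We use the monotone coupling, as in Ref.~\onlinecite{eegp}. For
any initial state, the expectation of $\sigma_x(t)$ lies between those for two
dynamics confined to the cube of radius $\ell$ around $x$. In one of them the
exterior and the initial state are all plus, and in the other all minus. Let
$\tau^\pm$ be their relaxation times. Every configuration of the cube has
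probability at least $\ee^{-C\ell^3}$, so these expectations are within
$\exp(C\ell^3-t/\tau^\pm)$ of $\langle\sigma_x\rangle^\pm_{\ell,u}$. By
Lemmas~2 and~3 and Markov's inequality,
$\log\tau^\pm\le\ell^{\theta+\varepsilon/2}$ except with probability
$O(\ell^{-q})$.\eop

For small $u\ne0$ we may take $\ell=\xi^{1+\varepsilon}$, with
$\xi=|u|^{-1/y}$. The initial state is then forgotten once
$\log t\ge\xi^{\theta+o(1)}$, which is the time scale proposed by Villain and
Fisher. At $u=0$, monotonicity and \eqref{eq:sand} give
$I_\ell(0)\le\ell^{-y/\delta+o(1)}$. Since $y/\delta=\beta/\nu$, the memory of
a critical quench obeys $\mu(t)\le(\log t)^{-\beta/(\nu\theta)+o(1)}$.

In summary, the relaxation time of any sample of the DAFF is controlled by its
equilibrium stiffnesses. Under static scaling, barriers and $\log\tau$ grow no
faster than $L^{\theta+o(1)}$, the singular free energy of a correlation
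volume. This establishes the upper half of the identifications
$\Delta F\sim L^\theta$ and $\psi=\theta$, and turns the barrier measurement of
Ref.~\onlinecite{fmy} into a lower bound on both $\psi$ and $\theta$.

Theorem~2 needs only ferromagnetic couplings and allows arbitrary fields, and
the proof of Theorem~1(b) applies unchanged to the RFIM with independent
symmetric fields. The main open problem is to derive $\theta_F\ge\theta$ from
static power laws. This would have to use the dimension, since $\psi<\theta$ is
predicted just below $D=6$.~\cite{bt}

\end{document}
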